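# Absence of steps in the hull function of the quantum Frenkel-Kontorova model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the ground state of the incommensurate quantum Frenkel-Kontorova model without a variational approximation. We prove that its hull function is continuous for every substrate strength $K$ and every $\hbar>0$, uniformly in the system size and in the symmetry-breaking field. The steps that define the pinned side of the proposed quantum Aubry transition are therefore absent, and the quantum map has an invariant circle for every irrational winding number. Continuity holds in all dimensions. For a strong substrate and a fixed field, the main classical step becomes a ramp whose width is exponentially small in $\sqrt K/\hbar$. On this ramp the exact quantum map approaches a sawtooth.

*1. Introduction.* The Frenkel-Kontorova (FK) model [1] consists of harmonically coupled atoms on a sinusoidal substrate of strength $K$. Its classical ground states with mean spacing $\omega$ have the form $x_i=h(a+i\omega)$, where $a$ is a phase and $h$ is the hull function [2]. For irrational $\omega/2\pi$ there are two possibilities. If $h$ is continuous, the atoms fill an invariant circle of the standard map and the chain slides. If $h$ has steps, they fill only a Cantor set and the chain is pinned. For the golden mean, the Aubry transition between the two occurs at $K_c\approx0.9716$ [3].

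The quantum hull function, built from the mean positions, was introduced in the quantum Monte Carlo (QMC) study [4]. There the standard map was seen to give way to a sawtooth map. This was attributed to quasidegenerate configurations in [5] and to Gaussian fluctuations in [6]. Ho and Chou [7] made the Gaussian treatment self-contained by using a product wavefunction. They found that the hull function keeps its steps up to a critical value, $\hbar_c\approx6.58$ for $K=5$, and called this the quantum Aubry transition. Later QMC [8] and density-matrix renormalization group [9,10] studies placed a change from pinned to sliding behavior near $\hbar\approx2$. Other simulations show that quantum fluctuations smooth the transition [11,12], and $\hbar$ is a relevant perturbation at the classical critical point [13].

Two difficulties remain in this body of work. First, a Gaussian state cannot describe an atom shared between two wells, and the sawtooth of [7] appears only at larger $\hbar$ than in the QMC data. Second, simulations of a few hundred atoms cannot distinguish a step from a ramp that is exponentially narrow in $1/\hbar$. We know of no rigorous result that decides whether the steps survive.

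In this letter we show that they do not survive at any $\hbar>0$. A step would mean two ground states whose total relative displacement is at most one period. In imaginary time these would be two phases of an effectively one-dimensional system. Bricmont, Lebowitz and Pfister [14] showed that boundary conditions with a bounded energy difference cannot select different pure phases. We give a quantitative version of their idea that needs a bound only on average. We then derive the sawtooth from the exact ground state.

*2. Hamiltonian and hull function.* We place the atoms on the periodic lattice $(\mathbb Z/N\mathbb Z)^d$ with $N\ge3$. The chain is the case $d=1$. Fix a winding vector $\omega\in(2\pi/N)\mathbb Z^d$, and write the scalar position of atom $i$ as $Q_i=\omega\cdot i+u_i$ with $u$ periodic. In the dimensionless units of [7], the Hamiltonian is $H_a=\sum_iP_i^2/2+U_a$, with

$$
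U_a=\sum_i\Big[\frac12\sum_e(u_{i+e}-u_i)^2+K(1-\cos Q_i)+\frac s2(u_i-a)^2\Big].\tag{1}
$$

Here $e$ runs over the $d$ unit vectors, $K>0$, and $0<s\le1$.

The last term is a symmetry-breaking field, needed because the exact ground state of a finite ring does not choose a phase. It ties the atoms to an equally spaced array of phase $a$, as in the FK-Tomlinson model [15]. The FK model is recovered by letting $N\to\infty$ and then $s\to0$. The field does not itself remove the steps. Indeed, a classical minimum of (1) satisfies $2d+s+K\cos Q_i\ge0$. For $K>2d+1$ this excludes an arc around $\pi$, whatever $s$ and $N$ are.

Let $\Psi_a>0$ be the unique ground state of $H_a$, and let $E$ be its energy. The quantum hull function is $h(a)=\langle Q_0\rangle_a$. The substitution $u_i\to u_{i+j}+\omega\cdot j$ carries the state of phase $a$ to that of phase $a+\omega\cdot j$. Together with $u_i\to u_i+2\pi$ and $u_i\to-u_{-i}$, this gives

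$$
\langle Q_j\rangle_a=h(a+\omega\cdot j),\qquad h(a+2\pi)=h(a)+2\pi,\qquad h(-a)=-h(a).\tag{2}
$$

Below, $\|x\|$ is the distance from $x$ to $2\pi\mathbb Z$, $|i|$ is the maximum norm, and $C$ denotes constants that depend only on $d$. We also set

$$
\kappa=\sqrt{1+K},\qquad\theta=1/\kappa,\qquad b=\sqrt{1+\hbar\kappa}.
$$

We shall use the discretized path integral. Take a time step $\tau$ that divides $\theta$ and a period $\beta$ that is a multiple of $\theta$. On the finite set of sites $z=(i,t)$, consider the probability measure $\mu$ proportional to $e^{-S/\hbar}$, where

$$
S=\tau\sum_t\Big[\frac12\sum_i\Big(\frac{u(i,t+\tau)-u(i,t)}{\tau}\Big)^2+U_a(u(\cdot,t))\Big].\tag{3}
$$

As $\tau\to0$ and then $\beta\to\infty$, its first and second moments converge to the imaginary-time correlations of $\Psi_a$ [16]. The relations (2) hold for $\mu$ as well. We also allow the center $a$ of the field to depend on $z$, and we condition on boundary values outside a set $\Lambda$ of sites.

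**Lemma.** *Consider two such measures on the same set $\Lambda$, which may be the set of all sites. Suppose that the centers and boundary values of the second exceed those of the first by amounts in $[0,2\pi]$. Then they can be coupled so that $0\le u'-u\le2\pi$ everywhere.*

The proof is the standard dynamical one, due to Holley for spin systems [17]. Run the two Langevin diffusions with drift $-\nabla S$, using the same noise and the same initial point. The drift at $z$ is Lipschitz. It is nondecreasing in the other variables, in the center and in the boundary values. The comparison principle therefore gives $u\le u'$ at all times. Since $u+2\pi$ solves the equation with all data raised by $2\pi$, it also gives $u'\le u+2\pi$. Each diffusion converges in law to its measure, and any limit point of the joint law is the required coupling. ∎

In particular, $h$ is nondecreasing.

We need three moment bounds. Take a product of Gaussians of variance $\hbar/\kappa$, each centered in the well nearest to $a+\omega\cdot i$. Its energy per atom is at most $Cb^2$. All terms of $H_a$ are nonnegative, so

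$$
\langle(u_{i+e}-u_i)^2\rangle\le Cb^2,\qquad\langle(u_i-a)^2\rangle\le Cb^2/s\tag{4}
$$

on average over $i$. A change of $i$ is equivalent to a change of phase. By the Lemma, this alters either root mean square by at most $2\pi$. Hence (4) holds for each $i$.

For a real Lipschitz function $F$ of the positions, integration by parts gives

$$
\langle F\Psi_a|H_a-E|F\Psi_a\rangle=\frac{\hbar^2}{2}\langle|\nabla F|^2\rangle.\tag{5}
$$

Since $1-e^{-x}\le x$, it follows that $\langle(F(t)-F(0))^2\rangle\le\hbar t\langle|\nabla F|^2\rangle$ in imaginary time. Let $F$ be the average of $u$ over $L\le N$ consecutive atoms on a line starting at $0$. Then $|\nabla F|^2=1/L$, and $\langle(u_0-F)^2\rangle\le Cb^2L^2$ by (4). For an integer $1\le R\le N$, the choice $L=\lceil R^{1/3}\rceil$ gives

$$
\big\langle\big(u_0((R+1)\theta)-u_0(0)\big)^2\big\rangle\le Cb^2R^{2/3}.\tag{6}
$$

*3. Continuity of the hull function.* Our main estimate is the following.

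**Theorem 1.** *Let $R\ge2$ be an integer and $0<\epsilon\le R^{-d-2}$. Suppose that $\|\omega\cdot k\|\ge\epsilon$ for all $k\in\mathbb Z^d$ with $0<|k|\le2R+2$. Then, for all $K,\hbar>0$, all $0<s\le1$ and all $a$,*

$$
0\le h(a+\epsilon)-h(a)\le C\Big(\frac{\sqrt{1+K}}{\hbar\ln R}+\frac{b}{R^{1/12}}\Big).\tag{7}
$$

The hypothesis implies $N>2R+2$. We prove (7) for the measure (3), with $\beta>2(R+1)\theta$ large enough and $\tau$ small enough that (4) and (6) hold with larger constants. The limits are taken at the end.

Put $m_i=h(a+\epsilon+\omega\cdot i)-h(a+\omega\cdot i)$. The arcs of length $\epsilon$ starting at $a+\omega\cdot i$, with $|i|\le R+1$, do not overlap modulo $2\pi$. As in the classical theory [2], monotonicity and (2) give

$$
\sum_{|i|\le R+1}m_i\le2\pi.\tag{8}
$$

We must show that $m_0$ cannot carry a finite share of this total. Let $o=(0,0)$, and consider the boxes

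$$
\Lambda_n=\{(i,t):|i|<n,\ |t|<n\theta\},\qquad1\le n\le R+1.
$$

(i) We first arrange that the two measures to be compared have the same action inside the largest box. Let $\mu_\lambda$ have center $a+\epsilon$ outside $\Lambda_{R+1}$ and center $a+\lambda\epsilon$ inside it, for $0\le\lambda\le1$. Then

$$
\frac{d}{d\lambda}\mathbb E_\lambda u(o)=\frac{s\epsilon\tau}{\hbar}\sum_{z\in\Lambda_{R+1}}\mathrm{Cov}_\lambda(u(o),u(z)).
$$

By the Lemma and (4), each covariance is at most $Cb^2/s$. Therefore

$$
\mathbb E_1u(o)-\mathbb E_0u(o)\le\frac{C\epsilon R^{d+1}b^2}{\hbar\kappa}\le\frac CR\Big(1+\frac1{\hbar\kappa}\Big),
$$

which is bounded by the right side of (7).

Now couple $u$, of law $\mu$, with $u'$, of law $\mu_0$, as in the Lemma, and put $\eta=u'-u$. Then $0\le\eta\le2\pi$. Also $\mathbb E\eta(i,t)\le m_i$, because the Lemma places $\mu_0$ below $\mu_1$. It remains to bound $\mathbb E\eta(o)$.

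(ii) Let $f_n$ be the conditional mean of the field at $o$, given the field outside $\Lambda_n$. This is the same function for $\mu$ and $\mu_0$. Thus, for $1\le n\le R$,

$$
\mathbb E\eta(o)=\mathbb E[f_{n+1}(u')-f_{n+1}(u)],\qquad0\le f_{n+1}(u')-f_{n+1}(u)\le2\pi,\tag{9}
$$

where the inequalities follow from the Lemma.

Given the field outside $\Lambda_{n+1}$, the variable $f_n$ has mean $f_{n+1}$. Let $\sigma_n^2$ be its conditional variance. The increments $f_n-f_{n+1}$ are orthogonal, and the conditional mean is the best mean-square predictor. Hence

$$
\sum_{n=1}^R\mathbb E\sigma_n(u)^2\le\mathbb E\big(u(o)-f_{R+1}(u)\big)^2\le\mathbb E\big(u(o)-u(0,(R+1)\theta)\big)^2\le Cb^2R^{2/3}.
$$

The same bound holds for $u'$, since $0\le\eta\le2\pi$. By the Cauchy-Schwarz inequality,

$$
\frac1R\sum_{n=1}^R\mathbb E[\sigma_n(u)+\sigma_n(u')]\le CbR^{-1/6}.\tag{10}
$$

(iii) Next we show that the conditional laws overlap. Fix the values of $u$ and $u'$ outside $\Lambda_{n+1}$, and let $\nu$ and $\nu'$ be the corresponding conditional laws of $\mu$ and $\mu_0$ inside. We measure the difference of the boundary values by $B_n=\kappa Y+Z$, where

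$$
Y=\sum_{|i|\le n}\sum_\pm\eta(i,\pm(n+1)\theta),\qquad Z=\tau\sum_{|i|=n+1}\ \sum_{|t|<(n+1)\theta}\eta(i,t).
$$

Define $w=\eta$ outside $\Lambda_{n+1}$. Inside, define

$$
w(i,t)=\big(|t|/\theta-n\big)_+\,\eta(i,\pm(n+1)\theta),
$$

with the sign of $t$. Let $\nu''$ be the image of $\nu'$ under subtraction of $w$. The function $f_n$ depends only on sites with $|i|\le n$ and $|t|\le n\theta$, where $w=0$. So $f_n$ has the same law under $\nu''$ as under $\nu'$.

For a field $v$ with the boundary values of $u$, the densities of $\nu$ and $\nu''$ are proportional to $e^{-S(v)/\hbar}$ and $e^{-S(v+w)/\hbar}$. Up to a constant, the difference $\Phi(v)=S(v+w)-S(v)$ equals

$$
\sum_{z\in\Lambda_{n+1}}\Big\{c(z)v(z)+\tau K\big[\cos(v(z)+\omega\cdot i)-\cos(v(z)+w(z)+\omega\cdot i)\big]\Big\}.
$$

Here $c=\tau(-\partial_t^2-\Delta+s)w$, with lattice derivatives.

The sum $J$ of the two relative entropies of $\nu$ and $\nu''$ satisfies $\hbar J=\mathbb E_\nu\Phi-\mathbb E_{\nu''}\Phi$. The means of $v(z)$ under the two laws differ by at most $2\pi$, because both $w(z)$ and the difference of the means under $\nu'$ and $\nu$ lie in $[0,2\pi]$. Each difference of cosines is at most $w(z)$ in absolute value. With sums over $\Lambda_{n+1}$, we obtain

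$$
\hbar J\le2\pi\sum|c|+2K\tau\sum w.
$$

Now $\tau\sum w\le\theta Y/2$. The second time derivative of $w$ is supported on $|t|=n\theta$ and contributes at most $Y/\theta$ to $\sum|c|$. The other terms of $c$ contribute at most $(4d+1)\theta Y/2+Z$. Since $1/\theta=(1+K)\theta=\kappa$, we conclude that $\hbar J\le2C_0B_n$, where $C_0>0$ depends only on $d$.

The Bretagnolle-Huber inequality [18] states that two probability measures with relative entropy at most $J$ have a common part of mass $p\ge\frac12e^{-J}$. Apply the triangle inequality in $L^2$ of the common part of $\nu$ and $\nu''$ to the functions $f_n-f_{n+1}(u)$ and $f_n-f_{n+1}(u')$. It gives

$$
\sqrt p\,|f_{n+1}(u')-f_{n+1}(u)|\le\sigma_n(u)+\sigma_n(u'),
$$

and therefore

$$
f_{n+1}(u')-f_{n+1}(u)\le\sqrt2\,e^{C_0B_n/\hbar}\,[\sigma_n(u)+\sigma_n(u')].\tag{11}
$$

(iv) By (8), the mean of $B_n$ stays bounded on average, however large the boxes are:

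$$
\frac1R\sum_{n=1}^R\mathbb EB_n\le4\pi\kappa+\frac{2(R+1)\theta}{R}\sum_{|i|\le R+1}m_i\le12\pi\kappa.
$$

Fix $A>0$. In (9), use (11) when $B_n\le A$, and use the bound $2\pi$ otherwise. Averaging over $n$, with Markov's inequality and (10), we find

$$
\mathbb E\eta(o)\le\frac{24\pi^2\kappa}{A}+Cb\,e^{C_0A/\hbar}R^{-1/6}.
$$

The choice $A=\hbar\ln R/(12C_0)$ proves (7). ∎

For the chain with $\omega/2\pi$ equal to a ratio of consecutive Fibonacci numbers with denominator $N$, continued fractions give $\|k\omega\|\ge2/k$ for $0<k<N$. For $\epsilon\le1/8$ and $N>2\epsilon^{-1/3}+2$ we may then take $R=\lfloor\epsilon^{-1/3}\rfloor$, so that

$$
h(a+\epsilon)-h(a)\le\frac{C(K,\hbar)}{\ln(1/\epsilon)},\tag{12}
$$

with a constant independent of $N$ and $s$.

The conclusion is not limited to mean positions. By the Lemma, the expectation of any Lipschitz function of finitely many $Q_i$ changes by at most a constant times the sum of the corresponding $m_i$. The whole local distribution of positions is thus continuous in the phase.

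*4. The quantum map.* Let

$$
\chi=2\sum_{n\ge1}\frac{|\langle n|Q_0|\Psi_a\rangle|^2}{E_n-E}>0
$$

be the static susceptibility of atom $0$. Raising only the center of that atom changes $\langle Q_0\rangle$ at the rate $s\chi$. By the Lemma, raising the other centers cannot decrease it. Hence

$$
h'(a)\ge s\chi.\tag{13}
$$

We may therefore define an odd, $2\pi$-periodic function $g$ by $g(h(a))=\langle\sin Q_0\rangle_a$. The mean force on atom $0$ vanishes, so

$$
\sum_e\big[h(a+\omega\cdot e)-2h(a)+h(a-\omega\cdot e)\big]=Kg(h(a))+s\,(h(a)-a).\tag{14}
$$

For $d=1$ and $s\to0$, this is the $g$-function of [4,7].

**Corollary.** *Fix $K,\hbar>0$. Take any sequence of systems in which the winding vectors converge to a vector $\omega$ with $\omega\cdot k\notin2\pi\mathbb Z$ for all integer $k\ne0$, and the fields converge to some $s\in[0,1]$. Along a subsequence, $h$ and $g$ converge uniformly. Every such limit satisfies (14), and its $h$ is continuous and strictly increasing. All difference quotients of its $g$ lie in $[-(2d+s)/K,\,1]$.*

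To see this, note that the functions $h$ are monotone and satisfy (2). By Helly's theorem a subsequence converges pointwise. For each $R$, the hypothesis of Theorem 1 holds for some fixed $\epsilon>0$ in all sufficiently late members of the sequence. The limit is therefore continuous, and the convergence is uniform.

Let $\delta g$ be the change in $g(h(a))$ when $a$ increases by $\epsilon\le2\pi$. The Lemma gives $|\delta g|\le m_0$. Thus the functions $g$ are 1-Lipschitz, a subsequence converges uniformly, and (14) passes to the limit. Taking differences in (14) gives

$$
0\le\sum_e(m_e+m_{-e})=(2d+s)m_0+K\,\delta g-s\epsilon\le(2d+s+K)m_0.
$$

The first inequality is the lower bound on the slope of $g$. The second shows that $m_0=0$ would force every $m_i$ to vanish. The corresponding arcs cover the circle, so this would contradict (2). ∎

For the FK chain, where $d=1$ and $s=0$, the mean positions are therefore an orbit of the map

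$$
p'=p+Kg(x),\qquad x'=x+p'.
$$

They are dense on the invariant circle $a\mapsto\big(h(a),\,h(a)-h(a-\omega)\big)$, and they cover the whole $g$-curve. In [7] this happens only for $\hbar>\hbar_c$. In the exact model it happens for every $\hbar>0$.

We now show what becomes of the main step. Put

$$
E_*=\Big(d+\frac12\Big)\pi^2+\frac\hbar2\sqrt{K+2d+1},\qquad\gamma^2=\frac{\pi^2E_*}{2K},\qquad\xi=e^{-\pi\sqrt K/(2\hbar)}.
$$

The number $\gamma$ is small when $K\gg1$ and $\hbar\ll\sqrt K$.

**Theorem 2.** *Let $\gamma<\pi/3$, and let $W$ be the length of the interval $I$ of phases on which $3\gamma\le h(a)\le2\pi-3\gamma$. Then $W\le2K\xi/s$. If $\|\omega\cdot e\|\ge W$ for all $e$, then*

$$
\big|Kg(x)-(2d+s)(\pi-x)\big|\le12d\gamma+W\qquad\text{for }3\gamma\le x\le2\pi-3\gamma.\tag{15}
$$

The proof starts from the operator inequality

$$
H_a-E\ge K(1-\cos Q_0)-E_*.\tag{16}
$$

To obtain it, take any state of finite energy and measure $Q_0$. Round the result at random to one of the two adjacent multiples of $2\pi$, with probabilities that preserve the mean. Then prepare atom $0$ in a Gaussian of variance $v$ centered there.

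The reduced state of the other atoms is unchanged. The displacement of atom $0$ has zero mean given all the old positions, and its variance is at most $\pi^2+v$. The springs and the field therefore gain at most $(d+\frac12)(\pi^2+v)$. The kinetic and substrate energies of atom $0$ are replaced by at most $\hbar^2/(8v)+Kv/2$. The minimum over $v$ of the sum of these terms is $E_*$. Since the new mixed state has energy at least $E$, (16) follows.

Write $y=\|Q_0\|$. From (16) and $1-\cos y\ge2y^2/\pi^2$ we get $\langle y^2\rangle\le\gamma^2$. Following Agmon [19], we next combine (5) and (16) with $F=e^{f/\hbar}$, where $f=\sqrt K\,(y-\pi/2)_+$. This gives

$$
\Big\langle\Big[K(1-\cos Q_0)-E_*-\tfrac12f'^2\Big]e^{2f/\hbar}\Big\rangle\le0.
$$

Our hypothesis implies $E_*\le K/4$. The bracket is then at least $K/4$ for $y>\pi/2$, and at least $-K/4$ elsewhere. It follows that the probability of $y\ge3\pi/4$ is at most $\xi$.

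Let $G(Q_0)$ be the continuous function that equals the nearest multiple of $2\pi$ when $y\le3\pi/4$ and is linear on the remaining intervals. Then $|Q_0-G|\le y$ and $\langle G'^2\rangle\le16\xi$.

For $a\in I$ we have $3\gamma\le y+|Q_0-h(a)|$. The standard deviation $D$ of $Q_0$ is therefore at least $2\gamma$, and

$$
\mathrm{Cov}(Q_0,G)\ge D(D-\gamma)\ge2\gamma^2.
$$

On the other hand, (5) and the Cauchy-Schwarz inequality over the excited states give

$$
\mathrm{Cov}(Q_0,G)^2\le\frac\chi2\cdot\frac{\hbar^2}{2}\langle G'^2\rangle\le4\hbar^2\xi\chi.
$$

Since $\gamma^2\ge\pi^2\hbar/(4\sqrt K)$, we obtain $\chi\ge\gamma^4/(\hbar^2\xi)\ge6/(K\xi)$. By (13), $W\le2K\xi/s$.

Finally, $h(\pi)=\pi$ and $g(\pi)=0$ by symmetry. Subtracting (14) at $\pi$ from (14) at $a\in I$, with $x=h(a)$, gives

$$
Kg(x)-(2d+s)(\pi-x)=s(a-\pi)+\sum_{e,\pm}\big[h(a\pm\omega\cdot e)-h(\pi\pm\omega\cdot e)\big].
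$$

The arcs $I\pm\omega\cdot e$ do not overlap $I$ modulo $2\pi$. Since $h$ increases by $2\pi-6\gamma$ on $I$, it increases by at most $6\gamma$ on each of them. This proves (15). ∎

The two theorems together determine the scale of the rounding. Consider the Fibonacci chains with $\gamma\le\pi/6$ and $\hbar\le1$, so that $h$ increases by at least $\pi$ on $I$. Take $R=\lceil e^{C_1\kappa/\hbar}\rceil$ and $\epsilon=R^{-3}$. For a large enough constant $C_1$, the right side of (7) is less than $\pi$, and hence $W>\epsilon$. For all sufficiently large $N$ we thus have

$$
e^{-C\sqrt K/\hbar}\le W\le\frac{2K}{s}\,e^{-\pi\sqrt K/(2\hbar)}.\tag{17}
$$

At fixed $K$ and $s$, the dependence on $1/\hbar$ in Theorem 1 therefore cannot be improved. A ramp this narrow looks like a step in a short chain. Its atoms almost never lie on top of the barrier, but are shared between two wells. This confirms the tunneling picture of [5,8], and it produces a sawtooth at arbitrarily small $\hbar$.

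Several questions are not settled here. We have proved that $h$ is continuous, but not that it is analytic. We also have not determined whether it stays nonlinear as $s\to0$. In one dimension, harmonic-fluid theory [20] suggests $h(a)=a$ in that limit. Theorem 1 covers every $K$, including $K=5$. Theorem 2 requires much larger $K$ and is informative only for $s\gg K\xi$. Neither theorem addresses the rearrangement of the excitation spectrum reported in [8].

*5. Summary.* The exact hull function of the incommensurate quantum FK model has no steps, for any substrate strength, any $\hbar>0$ and any dimension. The estimate (7) is uniform in the size of the system and survives the removal of the symmetry-breaking field. If the quantum Aubry transition is defined by the closing of the steps, its critical value is $\hbar_c=0$, and the positive value in [7] comes from the trial wavefunction. For a strong substrate and a fixed field, the main step is replaced by the exponentially narrow ramp (17), on which the quantum map is the sawtooth (15).
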